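\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ddivv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sExt}{\mathcal{E}\!\mathit{xt}}
\newcommand{\Kos}{\operatorname{Kos}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

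\numberwithin{equation}{section}

\begin{document}

\title[Reductive quotients via fiber powers]{Reductive quotients of klt singularities\\ via fiber powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Braun, Greb, Langlois, and Moraga that, in characteristic $0$, reductive quotients of affine varieties of klt type are of klt type. The only deep results it needs are resolution of singularities and Grauert--Riemenschneider vanishing. It uses neither the minimal model program, nor the canonical bundle formula, nor reduction modulo $p$. We show that a normal affine variety is of klt type if and only if its coordinate ring is a quotient of the module of regular top forms on a resolution of some affine variety dominating it. This condition passes to rings of invariants by composition with the Reynolds operator. Zhuang's theorem on pure subrings follows from the same argument.
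\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A recurring question in invariant theory is which properties of a variety survive in its quotient by a reductive group. In characteristic zero, quotients of smooth affine varieties are Cohen--Macaulay by the theorem of Hochster and Roberts~\cite{HR74}. Boutot~\cite{Bou87} showed that rational singularities are preserved, by a brief argument based on resolution of singularities and Grauert--Riemenschneider vanishing.

For birational geometry, the more relevant class is that of \emph{Kawamata log terminal (klt)} singularities~\cite{KM98}. The analogous statement for this class is known, but its proofs have required much heavier machinery. The purpose of this article is to prove it with Boutot's tools.

\subsection{Reductive quotients and a criterion for klt type}
A normal variety $X$ is \emph{of klt type} if it carries an effective $\qq$-divisor $\Delta$ for which $(X,\Delta)$ is a klt pair. Schoutens~\cite{Sch05} proved that a reductive quotient of a klt variety is klt provided that it is $\qq$-Gorenstein. The general statement is the main theorem of Braun, Greb, Langlois, and Moraga~\cite[Thm.~1]{BGLM24}.

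\begin{introthm}\label{thm:quotient}
If a reductive group $G$ acts on an affine variety $X$ of klt type, over an algebraically closed field $\kk$ of characteristic zero, then $X/\!/G=\Spec\kk[X]^G$ is of klt type.
\end{introthm}

The group may be disconnected, and no invariance is required of the boundary on $X$. We deduce Theorem~\ref{thm:quotient} from a characterization of klt type that mentions no boundary. For an affine variety $Z$, set
\[
\Omega(Z):=H^0(W,\omega_W),
\]
where $W\to Z$ is a resolution of singularities. This $\kk[Z]$-module does not depend on $W$.

\begin{introthm}\label{thm:criterion}
A normal affine variety $Y$ is of klt type if and only if there exist an affine variety $Z$, a dominant morphism $Z\to Y$, and a surjective $\kk[Y]$-linear map $\varphi\colon\Omega(Z)\to\kk[Y]$.
\end{introthm}

Given such a map for $X$, its composition with the Reynolds operator $\kk[X]\to\kk[X]^G$ is such a map for $X/\!/G$. This is the only use we make of the group.

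For \emph{finite} morphisms $Z\to Y$, the criterion is due to McDonald~\cite{McD23}, whose proof takes a norm along a Galois closure. The new point is that $Z$ may have any dimension, which is what quotients by infinite groups require.

Our argument also recovers Zhuang's generalization~\cite[Thm.~1.1]{Zhu24} of Theorem~\ref{thm:quotient}. A map of modules is \emph{pure} if it is injective after tensoring with any module.

\begin{introcor}\label{cor:pure}
Let $X\to Y$ be a morphism of affine varieties such that $\kk[Y]\to\kk[X]$ is a pure map of $\kk[Y]$-modules. If $X$ is of klt type, then so is $Y$.
\end{introcor}

\subsection{Techniques and outline}
To construct a boundary on $Y$, we need sections of a negative multiple of $K_Y$ that do not vanish too much along any divisor over $Y$. This is made precise in Section~\ref{sec:prelim}, following de Fernex and Hacon~\cite{dFH09}. Section~\ref{sec:cover} proves the easy direction of Theorem~\ref{thm:criterion} with a cyclic cover.

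For the other direction, we use Viehweg's fiber product trick~\cite[\S3]{Vie83}. Outside a subset of codimension two in $Y$, the $m$-th fiber power of $W$ over $Y$ has dualizing sheaf
\[
\omega_Y^{1-m}\otimes p_1^*\omega_W\otimes\dots\otimes p_m^*\omega_W.
\]
Hence $\varphi^{\otimes m}$ turns global forms on a resolution of this fiber power into sections of $(1-m)K_Y$. Suitable forms are easy to write down near the generic point of a given divisor over $Y$. By Grauert--Riemenschneider vanishing, they become combinations of global forms after multiplication by a single Jacobian determinant, regardless of $m$. These three statements are the lemmas of Section~\ref{sec:powers}, and we combine them in Section~\ref{sec:proofs}. The use of the diagonal and the Jacobian in the last lemma is modeled on the theorem of Lipman and Sathaye~\cite{LS81} and on the proof of subadditivity for multiplier ideals~\cite{DEL00}.

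\subsection{Earlier proofs}
The proof in~\cite{BGLM24} treats finite groups, tori, and semisimple groups separately. It uses Luna's slice theorem, polyhedral divisors, the canonical bundle formula, and the iteration of Cox rings. The last of these rests on~\cite{BCHM10} and on the finiteness of local fundamental groups of klt singularities.

Zhuang's proof~\cite{Zhu24} is much shorter. It uses~\cite{BCHM10} to show that the anticanonical algebra of the quotient is finitely generated and to construct small modifications. It then passes to index one covers and applies the rationality of klt singularities and Boutot's theorem. Takagi and Yamaguchi~\cite{TY23} extend the result to pairs, combining the same finite generation with ultraproducts.

Recently, Ajit and Apsley~\cite[Thm.~1.5]{AA26} gave a proof that avoids the minimal model program. It adapts their characterization of klt type by the $F$-signatures of the reductions modulo $p$, which builds on the strong $F$-regularity of reductions of klt pairs~\cite{Tak04}. They work, as we do, with the anticanonical ideals of a form $dy_1\wedge\dots\wedge dy_d$. Our sections of $(1-m)K_Y$ can be seen as a substitute in characteristic zero for Frobenius splittings, which are sections of $(1-p^e)K_Y$.

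None of the results listed in this subsection is used below.

\section{Preliminaries}\label{sec:prelim}

The ground field $\kk$ is algebraically closed of characteristic zero. Varieties are irreducible and quasi-projective, and resolutions are projective morphisms. A \emph{form} is a rational differential form of top degree. For pairs and their log discrepancies $a_E(Y,\Delta)$, which exceed the discrepancies by one, we refer to~\cite[\S2.3]{KM98}.

In this section, we state the facts on canonical sheaves that we need and express the klt type condition in terms of forms.

\subsection{Canonical sheaves}
Besides the theorems of Hironaka and Bertini, we use two standard facts. The first is Grauert--Riemenschneider vanishing~\cite[Thm.~4.3.9]{Laz04}. The second is the adjunction formula together with the trace map of duality theory~\cite{Har66}.

\begin{enumerate}
\item[(GR)] If $V$ is a resolution of an affine variety, then $H^i(V,\omega_V)=0$ for $i>0$.
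\item[(Ad)] Let $W\to S$ be a flat morphism of smooth varieties. Then the fiber power $T=W\times_S\dots\times_SW$ is a reduced local complete intersection with dualizing sheaf $\omega_T=\omega_S\otimes\bigotimes_ip_i^*\omega_{W/S}$, and $\nu_*\omega_V\subseteq\omega_T$ for every resolution $\nu\colon V\to T$. At the generic points of $T$, these are the usual identifications of forms.
\end{enumerate}

\subsection{Valuations and forms}
Let $L$ be the function field of an $n$-dimensional variety. A valuation of $L$ is \emph{divisorial} if it equals $\lambda\ord_E$, where $\lambda\in\qq_{>0}$ and $E$ is a prime divisor on a smooth model of $L$. Equivalently, it is a discrete $\qq$-valued valuation, trivial on $\kk$, whose residue field has transcendence degree $n-1$; see~\cite[Lem.~2.45]{KM98}. It follows that extensions to finite field extensions are divisorial. So are nontrivial restrictions to subfields $\kk\subseteq L_0\subseteq L$, since the transcendence degree of the residue field drops by at most that of $L/L_0$.

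A divisorial valuation \emph{lies over} an affine model $Z$ of $L$ if it is nonnegative on $\kk[Z]$, that is, if $E$ appears on a resolution of $Z$.

\begin{definition}
For $v=\lambda\ord_E$ and a form $\sigma$, we set $a_v(\sigma):=\lambda(1+\ord_E\sigma)$. For a tuple $x=(x_1,\dots,x_k)$ in $L^*$, we set
\[
\dlog x:=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_k}{x_k}.
\]
An $n$-tuple $x$ is \emph{adapted} to $v$ if $v(x_1)>0$ and $x_2,\dots,x_n$ are units whose residues are algebraically independent over $\kk$.
\end{definition}

Note that $a_v(h\sigma)=v(h)+a_v(\sigma)$ for $h\in L$. The module $\Omega(Z)$ consists of the forms $\sigma$ with $a_v(\sigma)>0$ for all $v$ over $Z$.

\begin{lemma}\label{lem:dlog}
For every $n$-tuple $x$ in $L^*$ we have $a_v(\dlog x)\geq0$, with equality if $x$ is adapted to $v$. If $w$ extends $v$ to a finite extension of $L$, then $a_w(\sigma)=a_v(\sigma)$ for every form $\sigma$ of $L$.
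\end{lemma}

\begin{proof}
Write $x_i=\pi^{e_i}u_i$ with a uniformizer $\pi$ and units $u_i$. Then $dx_i/x_i=e_i\,d\pi/\pi+du_i/u_i$, so $\dlog x$ has at most a simple pole along $E$. If $x$ is adapted, its residue is $e_1\dlog(x_2,\dots,x_n)|_E$, which is nonzero in characteristic zero. For the last claim, write $\sigma=h\dlog x$ with $x$ adapted to $v$. Then $x$ is also adapted to $w$, so both sides equal $v(h)$.
\end{proof}

\subsection{Singularities of klt type}
Let $Y$ be a normal affine variety and $\eta\neq0$ a form on $Y$. We put $K_Y:=\ddivv(\eta)$ and consider the fractional ideals
\[
\bb_m:=H^0(Y,\oo_Y(-mK_Y))=\{b\in\kk(Y)^*\mid\ddivv(b)\geq mK_Y\}\cup\{0\}.
\]
We write $v(\bb_m)$ for the minimum of $v$ on $\bb_m$. The following lemma is a version of~\cite[Thm.~1.2]{dFH09}.

\begin{lemma}\label{lem:klt}
The following statements are equivalent:
\begin{enumerate}
\item $Y$ is of klt type.
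\item There is an $m\geq2$ such that $v(\bb_m)<m\,a_v(\eta)$ for all $v$ over $Y$.
\item There are $m\geq2$ and $0\neq b\in\bb_m$ such that $v(b)<m\,a_v(\eta)$ for all $v$ over $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider $v=\ord_E$. Suppose that $(Y,\Delta)$ is klt, and choose $m\geq 2$ with $m(K_Y+\Delta)$ Cartier. The sheaf $\oo_Y(-m(K_Y+\Delta))$ is generated by its global sections, and these lie in $\bb_m$. So $v(\bb_m)\leq m(a_v(\eta)-a_E(Y,\Delta))$, and (1) implies (2).

For $0\neq b\in\bb_m$, the divisor $\Delta_b:=\frac1m\ddivv(b)-K_Y$ is effective, and $(Y,\Delta_b)$ is a pair with $a_E(Y,\Delta_b)=a_v(\eta)-\frac1mv(b)$. Thus (3) says that some $(Y,\Delta_b)$ is klt, which implies (1).

Assume (2). Take a resolution $Y'\to Y$ such that $\bb_m\oo_{Y'}=\oo_{Y'}(-D)$ and the supports of $D$ and $\ddivv_{Y'}(\eta)$ lie in one simple normal crossing divisor. Let $b$ be a general $\kk$-linear combination of generators of $\bb_m$. By Bertini's theorem, $\ddivv_{Y'}(b)=D+H$ with $H$ smooth and transverse to that divisor. The log pull-back of $\Delta_b$ is $\frac1m(D+H)-\ddivv_{Y'}(\eta)$. It has simple normal crossing support and coefficients less than one. Hence $(Y,\Delta_b)$ is klt by~\cite[Cor.~2.31]{KM98}, which gives (3).
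\end{proof}

\section{Cyclic covers of klt type varieties}\label{sec:cover}

In this section, we prove the necessity of the condition in Theorem~\ref{thm:criterion}. The argument is the standard cyclic covering trick; compare~\cite{McD23}.

\begin{proposition}\label{prop:cover}
Let $X$ be an affine variety of klt type. Then there are a finite surjective morphism of varieties $Z\to X$, a form $\sigma\in\Omega(Z)$, and a $\kk[X]$-linear map $\psi\colon\Omega(Z)\to\kk[X]$ with $\psi(\sigma)=1$.
\end{proposition}

\begin{proof}
Take $\eta$, $m$, and $b$ for $X$ as in Lemma~\ref{lem:klt}~(3). Let $Z$ be the normalization of $X$ in a field $L=\kk(X)(\beta)$ with $\beta^m=b$, and set $\sigma:=\eta/\beta$. If $w$ lies over $Z$ and restricts to $v$ on $\kk(X)$, then Lemma~\ref{lem:dlog} gives
\[
a_w(\sigma)=a_v(\eta)-\tfrac1mv(b)>0.
\]
So $\sigma\in\Omega(Z)$. If $v=\ord_P$ for a prime divisor $P\subset X$, then the same formula gives $a_w(\sigma)\leq1$, because $b\in\bb_m$.

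Now let $h\sigma\in\Omega(Z)$ with $h\in L$. Then $w(h)>-1$ for every extension $w$ of $\ord_P$. The trace of $h$ is a sum of conjugates of $h$, so $\ord_P\Tr_{L/\kk(X)}(h)>-1$. Thus the trace has no pole along any $P$, and it lies in $\kk[X]$ by normality. We set $\psi(h\sigma):=\Tr_{L/\kk(X)}(h)/[L:\kk(X)]$.
\end{proof}

\section{Forms on fiber powers}\label{sec:powers}

In this section, we prove the three lemmas behind the sufficiency of the condition in Theorem~\ref{thm:criterion}. We fix a dominant morphism $Z\to Y$ of affine varieties, with $Y$ normal of dimension $d\geq1$, and a nonzero form $\sigma\in M:=\Omega(Z)$. We write $Q:=\kk(Y)$, and we indicate base change from $Y$ by subscripts.

Choose algebraically independent $y_1,\dots,y_d\in\kk[Y]$, and define $K_Y$ and the ideals $\bb_m$ by means of
\[
\eta:=dy_1\wedge\dots\wedge dy_d.
\]
Pick $0\neq c\in\bb_1$ and a resolution $W\to Z$ on which $\ddivv_W(c)$ has simple normal crossing support. Fix an integer $m\geq2$ larger than all coefficients of $\ddivv_W(c)$. Then $(W,\frac1m\ddivv_W(c))$ is klt. Since $\sigma$ is regular on $W$, we obtain
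\begin{equation}\label{eq:m}
a_w(\sigma)>\tfrac1m\,w(c)\qquad\text{for all $w$ over $Z$.}
\end{equation}

\begin{construction}\label{constr:V}
Let $Y'\to Y$ be a resolution. The generic fiber $W_Q$ is smooth over $Q$, and so is its $m$-th power $W_Q^m$ over $Q$. Take the closure of $W_Q^m$ in
\[
W\times_Y\dots\times_YW\times_YY',
\]
and let $V$ be a resolution of this closure that does not change its smooth locus. Then $V$ is a disjoint union of smooth varieties and $V_Q=W_Q^m$. The projections $p_1,\dots,p_m\colon V\to W$ and $g\colon V\to Y'$ are dominant on every component. Each component is a resolution of its image in the affine scheme $Z\times_Y\dots\times_YZ$. Hence (GR) gives
\begin{equation}\label{eq:vanishing}
H^i(V,\omega_V)=0\qquad\text{for }i>0.
\end{equation}

Every element of $M_Q=H^0(W_Q,\omega_W)$ equals $\eta\wedge\tau$ for a unique section $\tau$ of $\omega_{W_Q/Q}$. By the K\"unneth formula, we may identify the tensor power $M_Q^{\otimes m}$ over $Q$ with $H^0(V_Q,\omega_V)$ via
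\begin{equation}\label{eq:kunneth}
(\eta\wedge\tau_1)\otimes\dots\otimes(\eta\wedge\tau_m)=\eta\wedge p_1^*\tau_1\wedge\dots\wedge p_m^*\tau_m.
\end{equation}
In particular, $H^0(V,\omega_V)\subseteq M_Q^{\otimes m}$, and $\sigma^{\otimes m}$ is a form on $V$.
\end{construction}

\subsection{Forms over a divisor on $Y$}
The first lemma is Viehweg's observation~\cite[\S3]{Vie83}, for which properness of $W\to Y$ is not needed.

\begin{lemma}\label{lem:upper}
Let $P\subset Y$ be a prime divisor and $R:=\oo_{Y,P}$. Then
\[
H^0(V,\omega_V)\subseteq\bb_{m-1}\cdot M_R^{\otimes m}.
\]
\end{lemma}

\begin{proof}
Write $\eta=h\eta_0$, where $\eta_0$ generates $\omega_Y$ at $P$, so that $\bb_{m-1}R=h^{m-1}R$. As $R$ is a discrete valuation ring, $M_R$ and $W_R$ are flat over $R$. Thus $M_R^{\otimes m}\subseteq M_Q^{\otimes m}$, and $W$ is flat over a smooth open neighborhood $S$ of the generic point of $P$. Over $S$, the scheme $V$ is a resolution of the $m$-th fiber power of $W$. Applying (Ad) and localizing at $P$, we get
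\[
H^0(V,\omega_V)\subseteq\eta_0\wedge H^0\Bigl(W_R^m,\bigotimes_ip_i^*\omega_{W_R/R}\Bigr)=\eta_0\wedge H^0(W_R,\omega_{W_R/R})^{\otimes m}.
\]
The equality is the K\"unneth formula, which holds because all modules of sections involved are torsion-free, hence flat, over $R$. For sections $\tau_i$ of $\omega_{W_R/R}$, the forms $\eta_0\wedge\tau_i=\eta\wedge h^{-1}\tau_i$ lie in $M_R$, and~\eqref{eq:kunneth} gives
\[
\eta_0\wedge p_1^*\tau_1\wedge\dots\wedge p_m^*\tau_m=h^{m-1}\,(\eta_0\wedge\tau_1)\otimes\dots\otimes(\eta_0\wedge\tau_m).\qedhere
\]
\end{proof}

\subsection{Forms over a divisor on $Y'$}\label{subsec:local}
Let $E\subset Y'$ be a prime divisor and $v:=\ord_E$. Choose a tuple $t=(t_1,\dots,t_d)$ adapted to $v$ with $v(t_1)=1$, and write
\[
\eta=u\dlog t=J\,dt_1\wedge\dots\wedge dt_d,\qquad J=\det(\partial y_i/\partial t_j).
\]
By Lemma~\ref{lem:dlog}, the $t_j$ are \'etale coordinates at the generic point of $E$, and
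\begin{equation}\label{eq:orders}
v(u)=a_v(\eta),\qquad v(J)=a_v(\eta)-1.
\end{equation}

\begin{lemma}\label{lem:local}
The form $s:=c^{-1}u^{m-1}\sigma^{\otimes m}$ is regular on $g^{-1}(U)$ for some open neighborhood $U\subseteq Y'$ of the generic point of $E$.
\end{lemma}

\begin{proof}
Since $s$ is regular on $V_Q$, it suffices to show that it has no pole along a prime divisor $D\subset V$ whose image is dense in $E$. We can then remove from $Y'$ the closure of the image of the polar divisor of $s$.

Let $w$ be the multiple of $\ord_D$ that extends $v$, and let $w_i:=w\circ p_i^*$. Each $w_i$ is a divisorial valuation over $Z$ extending $v$. So we can complete $t$ to a tuple $(t,x^{(i)})$ in $\kk(Z)$ adapted to $w_i$. Write
\[
\sigma=h_i\dlog(t,x^{(i)})=\eta\wedge u^{-1}h_i\dlog x^{(i)}.
\]
By Lemma~\ref{lem:dlog} and~\eqref{eq:m}, we have $w_i(h_i)=a_{w_i}(\sigma)>\frac1mv(c)$. Using the $i$-th expression for $\sigma$ in the $i$-th factor of~\eqref{eq:kunneth}, we find
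\[
s=c^{-1}\,p_1^*h_1\cdots p_m^*h_m\,\dlog\bigl(t,p_1^*x^{(1)},\dots,p_m^*x^{(m)}\bigr).
\]
Lemma~\ref{lem:dlog} now gives $a_w(s)\geq\sum_iw_i(h_i)-v(c)>0$, which means that $\ord_D(s)\geq0$.
\end{proof}

\subsection{From local to global forms}
The next lemma is the only place where a vanishing theorem is used.

\begin{lemma}\label{lem:global}
Let $U\subseteq Y'$ be an affine open subset on which $t_1,\dots,t_d$ are \'etale coordinates. For every $s\in H^0(g^{-1}(U),\omega_V)$, the form $Js$ is a $\kk[U]$-linear combination of elements of $H^0(V,\omega_V)$.
\end{lemma}

\begin{proof}
Let $\F$ be the pull-back of $\omega_V$ to $V\times U$. Then $H^0(\F)=H^0(V,\omega_V)\otimes_\kk\kk[U]$, and $\F$ has no higher cohomology by~\eqref{eq:vanishing}. Let $\Gamma\subset V\times U$ be the graph of $g^{-1}(U)\to U$. It is closed and smooth of codimension $d$. We regard $s$ as a section of $\F|_\Gamma$, and we must lift $Js$ to $H^0(\F)$.

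The functions
\[
f_i:=g^*y_i\otimes1-1\otimes y_i\qquad\text{and}\qquad z_j:=g^*t_j\otimes1-1\otimes t_j
\]
vanish on $\Gamma$. The $f_i$ are regular on all of $V\times U$, and the $z_j$ are regular near $\Gamma$. Their classes in the conormal bundle $g^*\Omega^1_U$ of $\Gamma$ are $dy_i$ and $dt_j$. Hence $z=(z_1,\dots,z_d)$ is a regular sequence defining $\Gamma$ in a neighborhood of $\Gamma$, and locally $f=Cz$ for a matrix $C$ with $\det C|_\Gamma=J$.

The Koszul complex $\Kos(z)$ resolves $\oo_\Gamma$ near $\Gamma$. It shows that $\sExt^i(\oo_\Gamma,\F)$ vanishes for $i\neq d$ and is identified with $\F|_\Gamma$ for $i=d$. The Koszul complex $\Kos(f)$ need not be exact, but it is a complex of free modules on all of $V\times U$, and it maps to $\oo_\Gamma$. Comparing global and local Ext groups along this map gives a commutative diagram
\[
\begin{CD}
\Ext^d(\oo_\Gamma,\F)@>>>\Ext^d(\Kos(f),\F)\\
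@V{\cong}VV @VVV\\
H^0(\F|_\Gamma)@>{\delta}>>H^0(\F/(f)\F).
\end{CD}
\]
As $\F$ has no higher cohomology, the upper right group is $H^0(\F)/(f)H^0(\F)$. Therefore $\delta(s)$ is the class of a global section $\tilde s$ of $\F$. Locally along $\Gamma$, the map $\Kos(f)\to\oo_\Gamma$ lifts to the map $\Kos(f)\to\Kos(z)$ given by the exterior powers of $C$. So $\delta$ is multiplication by $\det C$, and $\tilde s|_\Gamma=Js$.
\end{proof}

\section{Proofs of the main theorems and their corollary}\label{sec:proofs}

In this section, we combine the three lemmas to prove the criterion, and then deduce the other statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The condition is necessary by Proposition~\ref{prop:cover}. Conversely, let $\varphi\colon M=\Omega(Z)\to\kk[Y]$ be surjective, and choose $\sigma$ with $\varphi(\sigma)=1$. We may assume that $\dim Y\geq1$. Fix $\eta$, $c$, and $m$ as at the beginning of Section~\ref{sec:powers}. We verify condition~(2) of Lemma~\ref{lem:klt} for this $m$.

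Let $v=\ord_E$ for a prime divisor $E$ on a resolution $Y'$ of $Y$. Take $V$ as in Construction~\ref{constr:V}, and $u$ and $J$ as in Section~\ref{subsec:local}. By Lemmas~\ref{lem:local} and~\ref{lem:global}, applied to a sufficiently small $U$, there is a finite sum
\begin{equation}\label{eq:relation}
c^{-1}Ju^{m-1}\,\sigma^{\otimes m}=\sum_kr_ks_k,\qquad r_k\in\oo_{Y',E},\quad s_k\in H^0(V,\omega_V).
\end{equation}
The $Q$-linear map $\Phi:=\varphi_Q^{\otimes m}\colon M_Q^{\otimes m}\to Q$ sends $\sigma^{\otimes m}$ to $1$. By Lemma~\ref{lem:upper}, we have $\Phi(s_k)\in\bb_{m-1}\oo_{Y,P}$ for every prime divisor $P\subset Y$. So $\Phi(s_k)\in\bb_{m-1}$, and $c\,\Phi(s_k)\in\bb_m$. Applying $c\,\Phi$ to~\eqref{eq:relation} yields $Ju^{m-1}\in\bb_m\oo_{Y',E}$. By~\eqref{eq:orders}, we conclude that
\[
v(\bb_m)\leq v(Ju^{m-1})=m\,a_v(\eta)-1.
\]
Hence $Y$ is of klt type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
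Since $G$ is reductive and $X$ is normal, $X/\!/G$ is a normal affine variety, and the Reynolds operator $\rho\colon\kk[X]\to\kk[X]^G$ is a $\kk[X]^G$-linear map with $\rho(1)=1$; see~\cite[Ch.~0, \S2 and Ch.~1, \S\S1--2]{MFK94}. Take $Z\to X$ and $\psi$ from Proposition~\ref{prop:cover}. Then $Z\to X/\!/G$ is dominant and $\rho\circ\psi\colon\Omega(Z)\to\kk[X]^G$ is surjective. By Theorem~\ref{thm:criterion}, the quotient $X/\!/G$ is of klt type.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pure}]
Purity implies that $X\to Y$ is dominant and that $b\,\kk[X]\cap\kk[Y]=b\,\kk[Y]$ for all $b\in\kk[Y]$. So $\kk[Y]=\kk[X]\cap\kk(Y)$ is normal. Take $Z$, $\sigma$, and $\psi$ from Proposition~\ref{prop:cover}. The map $\kk[Y]\to M=\Omega(Z)$ sending $1$ to $\sigma$ is pure, because its composition with $\psi$ is. A pure map with finitely presented cokernel splits~\cite[Thm.~7.14]{Mat86}. Hence every finitely generated $\kk[Y]$-submodule $N\subseteq M$ containing $\sigma$ admits a linear map $\varphi\colon N\to\kk[Y]$ with $\varphi(\sigma)=1$.

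In the proof of Theorem~\ref{thm:criterion}, neither the integer $m$ nor the relation~\eqref{eq:relation} involves $\varphi$. Given $E$, choose $N$ so large that all $s_k$ lie in $N_Q^{\otimes m}$. Then $s_k\in\bb_{m-1}N_R^{\otimes m}$, where $R=\oo_{Y,P}$, for all but finitely many prime divisors $P$. By Lemma~\ref{lem:upper}, we can enlarge $N$ so that this holds for all $P$. The rest of that proof applies to $\varphi\colon N\to\kk[Y]$ without change.
\end{proof}

\end{document}
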